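\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand\nat{\mathbb{N}}
\newcommand\F{\mathbb{F}_2}
\newcommand\pre[1]{{}^\bullet #1}
\newcommand\post[1]{#1^\bullet}
\newcommand\Live{\mathsf{Live}}
\newcommand\Guess{\mathsf{Guess}}
\newcommand\qstart{\mathsf{start}}
\newcommand\qstop{\mathsf{stop}}
\newcommand\inp{\mathrm{in}}
\newcommand\outp{\mathrm{out}}

\begin{document}
\title{Hereditary History-Preserving Bisimilarity\\ in Free-Choice Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hereditary History-Preserving Bisimilarity in Free-Choice Nets}
\institute{}
\maketitle

\begin{abstract}
In this paper, we prove that hereditary history-preserving bisimilarity is undecidable for finite safe free-choice Petri nets. It remains undecidable if the nets are live, and also if they have no auto-concurrency. In particular, it differs from plain history-preserving bisimilarity on live free-choice nets. We then show that these results are sharp: when the two restrictions are imposed together, both equivalences collapse to step bisimilarity, and are decidable. A bisimulation can be seen as a partial precubical set in the sense of Dubut, which is hereditary when none of its faces is missing. For the collapse, we show that the missing faces can always be added. For undecidability, we encode a counter machine in parity equations that are required to hold only where all their terms are defined.
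\end{abstract}

\section{Introduction}

History-preserving bisimilarity (hp-bisimilarity, for short) compares two concurrent systems by matching their executions together with their causal orders \cite{glabbeek01}. Its hereditary version (hhp-bisimilarity), due to Bednarczyk \cite{bednarczyk91}, also allows events to be undone in any order compatible with causality. The latter is the equivalence given by open maps \cite{joyal96}, and it continues to be studied for reversible computation \cite{gorrieri25} and for Higher Dimensional Automata \cite{zouari26}. On finite safe Petri nets, Vogler proved that hp-bisimilarity is decidable \cite{vogler91}, while Jurdzi\'nski, Nielsen and Srba proved that hhp-bisimilarity is not \cite{jurdzinski03}. The known decidable cases, such as those of \cite{froeschle99,froeschle10}, strongly limit either concurrency or synchronisation.

Free-choice nets \cite{desel95} are the classical model in which both are allowed. Their only restriction is that concurrent activity cannot change the options available in a choice. They were long conjectured to be a class on which the two equivalences coincide. Fr\"oschle disproved this in her thesis \cite{froeschle04}, and turned to \emph{live} free-choice nets, in which no transition can become permanently disabled. She proved coincidence for a subclass of the live nets that are strictly state machine decomposable. To our knowledge, this is still the best result in that direction, and two questions have remained open. Is hhp-bisimilarity decidable for safe free-choice nets, or at least for the live ones? And does it coincide with hp-bisimilarity on the live ones?

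We answer both in the negative, and identify the hypothesis under which both answers become positive. It is the absence of auto-concurrency, that is, of concurrent transitions with the same label. For finite safe free-choice nets, hhp-bisimilarity behaves as follows (Theorems \ref{th:collapse} and \ref{th:undec}).
\begin{center}
\begin{tabular}{l|c|c}
 & ~no auto-concurrency~ & ~arbitrary labels~\\ \hline
live & ~equal to step bisimilarity, decidable~ & $\Pi^0_1$-complete\\
not necessarily live~ & $\Pi^0_1$-complete & $\Pi^0_1$-complete
\end{tabular}
\end{center}

The proofs have parallels in Dubut's work \cite{dubut19} on partial Higher Dimensional Automata, a model introduced by Fahrenberg and Legay \cite{fahrenberg15}. Dubut treats cubes with missing faces as lax functors, and completes them by adding those faces. He also observes that local equations, imposed only where they are defined, lose their global consequences as soon as an intermediate face is missing. We proceed in three steps:
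\begin{itemize}
\item An hp-bisimulation is a partial precubical set, and it is hereditary exactly when it is total (Section \ref{sec:prelim}).
\item In a live free-choice net without auto-concurrency, the plays of the bisimulation game already contain the missing side of every square (Section \ref{sec:collapse}).
\item Otherwise, free-choice nets can express partially defined parity equations (Section \ref{sec:wired}). An undefined term then stops information from propagating, and this gives enough control to simulate two counters (Section \ref{sec:counters}).
\end{itemize}
Several ingredients are borrowed. The collapse relies on the blocking theorem of Gaujal, Haar and Mairesse \cite{gaujal03}, and on additive norms in the style of \cite{baeten93}. Our parity gadget is that of Cai, F\"urer and Immerman \cite{cai92}. Replacing a test by a guess that deadlocks when wrong is a standard free-choice technique (see \cite{cheng95}). Carrying a constraint across a grid by doing and undoing events is the idea of \cite{jurdzinski03}. There, events at neighbouring points of the grid are concurrent. Our live nets have no such events, so we split the information into two shares, each of which travels along one axis.

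\section{Bisimulations with missing faces}
\label{sec:prelim}

In this section, we fix our notation for nets (Section \ref{sub:nets}), recall the three equivalences that we compare (Section \ref{sub:equiv}), and relate them to partial precubical sets (Section \ref{sub:faces}).

\subsection{Free-choice nets}
\label{sub:nets}

A \textbf{net} has finitely many places and transitions, and an initial marking. Each transition $t$ has a label, a non-empty set $\pre t$ of input places and a set $\post t$ of output places. All our nets are \textbf{safe}: no reachable marking has two tokens on a place. All the markings we consider are reachable, and $M\sigma$ is the marking obtained by firing the sequence $\sigma$ from $M$.

Two transitions are \textbf{independent} if no place is adjacent to both. By safety, two transitions that are enabled together and have disjoint inputs are independent. The occurrences in a firing sequence are ordered by the transitive closure of `earlier and not independent'. This \textbf{causal order} is also the one generated by `produces a token consumed by', and the words \textbf{above} and \textbf{below} refer to it. A \textbf{configuration} is a firing sequence from the initial marking, up to swapping adjacent independent transitions. We see it as a labelled poset of \textbf{events}. Its downward closed subsets are again configurations.

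A net is \textbf{free-choice} if $\pre t\cap\pre u\neq\varnothing$ implies $\pre t=\pre u$. It is \textbf{strictly free-choice} if moreover this common set is a singleton when $t\ne u$. Our positive result holds for the larger class and our negative results for the smaller one. A \textbf{cluster} is a maximal set of transitions with the same inputs. Once enabled, a cluster stays enabled until one of its members fires. A net is \textbf{live} if from every marking, every transition can eventually be fired. It has \textbf{auto-concurrency} if some marking enables two independent transitions with the same label.

\subsection{Three equivalences}
\label{sub:equiv}

A \textbf{step} is a non-empty set of pairwise independent enabled transitions, labelled by the multiset of their labels. Bisimilarity of markings with respect to steps is \textbf{step bisimilarity}, written $\sim$.

A \textbf{matching} between two nets is a triple $(x,f,y)$, where $x$ is a configuration of the first, $y$ is a configuration of the second, and $f:x\to y$ is an isomorphism of labelled posets. An \textbf{hp-bisimulation} is a set $R$ of matchings that contains the empty matching and has the following property. Whenever $(x,f,y)\in R$ and one of $x$, $y$ is extended by an event, the other can be extended by an event so that the extension of $f$ is in $R$. It is an \textbf{hhp-bisimulation} if it is also closed under restriction to downward closed subsets. Hhp-bisimilar nets are hp-bisimilar, and hp-bisimilar nets are step bisimilar.

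\subsection{Heredity as totality}
\label{sub:faces}

A \textbf{partial precubical set} \cite{dubut19} is a lax functor from the opposite of the cube category to sets and partial functions. Concretely, every face of a cube, of any codimension, may be defined or not, and a defined face of a defined face is a defined face.

A set $R$ of matchings gives such a structure. An $n$-cube is a matching of $R$ with a list of $n$ distinct maximal events, thought of as still running. A future face removes events from the list. A past face also deletes them from the matching, and is defined only if the result is in $R$. Laxity is needed, since deleting two events may lead back into $R$ although deleting either one does not. An hp-bisimulation is hereditary exactly when all these faces are defined. Our problem is thus to decide whether the nets have an hp-bisimulation with no missing face.

\section{Completing the plays of live nets}
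\label{sec:collapse}

In this section, the nets are live, free-choice and without auto-concurrency. Until Theorem \ref{th:collapse}, they are also connected. We first split the future of a marking along a cluster (Section \ref{sub:block}). We then show that plays preserve causality (Section \ref{sub:causal}), and that their squares can be completed (Section \ref{sub:square}).

\subsection{Blocking a cluster}
\label{sub:block}

The only structure theory that we need is the following result. It is \cite[Corollary 3.1 and Section 6]{gaujal03}; see also \cite{wehler10}.

\begin{theorem}[Blocking theorem]
\label{th:block}
For every cluster $G$ of a connected, live and safe free-choice net, there is a unique reachable marking $M_G$ at which $G$ is the only enabled cluster. It can be reached from every reachable marking by a \textbf{$G$-free} sequence, that is, one with no transition of $G$.
\end{theorem}

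A \textbf{$G$-cone} is a sequence that starts with a transition of $G$, and in which every other occurrence is above the first. For instance, every non-empty firing sequence from $M_G$ is a $G$-cone.

\begin{lemma}
\label{lem:cone}
If a $G$-cone $\rho$ and a $G$-free sequence $\sigma$ can both be fired from $M$, then every transition of $\sigma$ is independent of every transition of $\rho$. Both $\sigma\rho$ and $\rho\sigma$ can be fired from $M$.
\end{lemma}

Clusters that are enabled together have disjoint sets of labels, since there is no auto-concurrency. The \textbf{menu} of a marking is the set of these sets of labels.

\begin{lemma}
\label{lem:menu}
The relation $\sim$ is the largest bisimulation, with respect to single transitions, that only relates markings with the same menu.
\end{lemma}

A \textbf{play} from $(M,M')$ is a pair of firing sequences $(t_1\ldots t_n,t'_1\ldots t'_n)$, with the same sequence of labels, such that $Mt_1\ldots t_k\sim M't'_1\ldots t'_k$ for $0\le k\le n$. Suppose that $M$ and $M'$ enable clusters $G$ and $G'$ with the same labels. Then the left side of a play is $G$-free if and only if its right side is $G'$-free, and we call the play $G$-free. By the menus, such a play ends in $M_G$ on the left if and only if it ends in $M_{G'}$ on the right. Every $G$-free play can therefore be extended to one that ends in $(M_G,M_{G'})$.

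\subsection{Plays preserve causality}
\label{sub:causal}

A step bisimulation only observes the concurrency of events that are enabled together. We recover the rest of the causal order by counting. Fix a cluster $G$, one of its labels $\ell$, and a set $C$ of labels. The \textbf{cost} of a sequence is its number of occurrences labelled in $C$. Define:
\begin{itemize}
\item $\nu_C(M)$ as the least cost of a sequence from $M$ to a marking whose menu is a single set, which contains $\ell$;
\item $\mu_C(M)$, when $M$ enables $G$, as the least cost of a $G$-free sequence from $M$ to $M_G$.
\end{itemize}
Both are finite by Theorem \ref{th:block}, and $\nu_C$ is invariant under $\sim$.

\begin{lemma}
\label{lem:norm}
If the $G$-cone $\rho$ can be fired from $M$, then $\nu_C(M\rho)=\mu_C(M)+\nu_C(M_G\rho)$.
\end{lemma}

This lets us track, along a play, how much remains to be done concurrently with a given past event. That amount stays the same on the two sides, which gives:

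\begin{proposition}
\label{prop:causal}
In every play, the map $t_k\mapsto t'_k$ is an isomorphism of the causal orders.
\end{proposition}

\subsection{Every square can be completed}
\label{sub:square}

Whether an answer in the bisimulation game is correct could depend on the concurrent choices made before it. It does not, because it can always be tested at the blocking markings.

\begin{proposition}
\label{prop:context}
Let $M\sim M'$ enable transitions $t$ and $t'$ with the same label, in clusters $G$ and $G'$. Then $Mt\sim M't'$ if and only if $M_Gt\sim M_{G'}t'$.
\end{proposition}

Hence a play that goes along two sides of a square can also go along the other two. We obtain the following, for nets that need not be connected.

\begin{theorem}
\label{th:collapse}
On live and safe free-choice nets without auto-concurrency, step bisimilarity, hp-bisimilarity and hhp-bisimilarity coincide. In particular, they are decidable.
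\end{theorem}

\section{Partial equations in free-choice nets}
\label{sec:wired}

In this section, we describe how parity equations can be attached to a net (Section \ref{sub:wired}). We then reduce their hereditary solvability to hhp-bisimilarity, in two ways (Section \ref{sub:enc}). The first keeps liveness, and the second avoids auto-concurrency.

\subsection{Wired nets and strategies}
\label{sub:wired}

A \textbf{wired net} is a safe, strictly free-choice net $S$, whose transitions are their own labels, with the following data.
\begin{itemize}
\item Some transitions are \textbf{checks}. The inputs of a check $c$ are a place $\inp(c)$ and a set $W_c$ of at least two other places, its \textbf{wires}. No other transition consumes from them. Whenever $\inp(c)$ is marked, so are all the wires of $c$. Places that are not wires are \textbf{control places}, and they include $\inp(c)$ and the outputs of $c$.
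\item Each transition $t$ has a set $L_t\subseteq\post t$ of wires that it \textbf{loads}, and a non-empty affine subspace $V_t\subseteq\F^{L_t}$. If $|V_t|>1$, then $t$ has a single input.
\end{itemize}
A \textbf{valuation} $v$ of a configuration gives each occurrence $e$ of a transition $t$ a vector $v(e)\in V_t$. The token that $e$ puts on $w\in L_t$ has the value $v(e)_w$. All other tokens on wires, including the initial ones, have an undefined value. The valuation is \textbf{valid} if, for each occurrence of a check whose wire tokens are \emph{all} defined, their sum is $0$.

A \textbf{forward strategy} is a set of valid valuations that contains the empty one, and in which every valuation can be extended along every extension of its configuration by one event. A \textbf{strategy} is a forward strategy closed under restriction to smaller configurations.

\begin{example}
\label{ex:small}
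Consider a net that repeats the following cycle. It forks, chooses between $\alpha_0$ and $\alpha_1$, concurrently chooses between $\beta_0$ and $\beta_1$, joins, and runs three checks in sequence. Each check has one wire from each choice, marked by both alternatives. The transitions $\alpha_1$ and $\beta_1$ carry free bits $a$ and $b$, while $\alpha_0$ and $\beta_0$ carry the constants $1$ and $0$. The wires are loaded so that the checks say
\[ a=b \text{ after } \alpha_1,\beta_1, \qquad a=0 \text{ after } \alpha_1,\beta_0, \qquad b=1 \text{ after } \alpha_0,\beta_1. \]
There is a forward strategy: put $a=0$ if $\alpha_1$ comes first, put $b=1$ if $\beta_1$ comes first, and let the second choice satisfy the relevant equation. These first answers are forced. So one of the two past faces of the square $\{\alpha_1,\beta_1\}$, on which $a=b$, is always missing, and there is no strategy.
\end{example}

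\subsection{Two encodings}
\label{sub:enc}

Put $V^1_t=V_t$, and let $V^0_t$ be the linear subspace parallel to it. For $\varepsilon\in\{0,1\}$, we define nets $\Live_\varepsilon(S)$ and $\Guess_\varepsilon(S)$. Both keep the control places of $S$. Both replace a transition $t$ that is not a check by copies $t_d$ for $d\in V^\varepsilon_t$, all labelled $t$, with the inputs and the control outputs of $t$. A valuation will be the difference between the indices $d$ chosen in the two nets. Both replace a check $c$ by a gadget that starts from $\inp(c)$ and ends with a transition $c^{\outp}$, labelled $c$, which has the outputs of $c$. An initially marked wire is treated as if an earlier transition had marked it without loading it.

\medskip
\noindent\textbf{The live encoding.} Let $A_c\subseteq\F^{W_c}$ be the set of vectors with sum $0$. A wire $w\in W_c$ becomes the places $(w,a)$ for $a\in A_c$.
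\begin{itemize}
\item If $t$ marks $w$ without loading it, then $t_d$ marks all the places $(w,a)$.
\item If $t$ loads $w$, then $t_d$ marks those with $a_w\ne d_w$, and the private input place of the \textbf{marker} $u_{w,d_w}$. The marker $u_{w,b}$ is labelled $w$ and marks the places $(w,a)$ with $a_w=b$. We only keep the markers used by some $t_d$.
\item A transition $c^{\inp}$, labelled $(c,\inp)$, consumes $\inp(c)$ and forks into concurrent transitions $c_a$ for $a\in A_c$. These are all labelled $(c,\mathrm{mid})$, and $c^{\outp}$ joins them. The fork and the join use private places. In addition, $c_a$ consumes $(w,a)$ for every $w\in W_c$.
\end{itemize}
When all the wires are loaded, their parity is visible in the causal order: it is $0$ exactly when some $c_a$ is above all the markers.

\medskip
\noindent\textbf{The guessing encoding.} Add to $\F$ an element $\bot$, absorbing for $+$. A wire $w$ becomes three places $(w,b)$, for $b\in\{0,1,\bot\}$.
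\begin{itemize}
\item If $t$ marks $w$, then $t_d$ marks $(w,d_w)$ when $t$ loads $w$, and $(w,\bot)$ otherwise.
\item For each $a\in\{0,1,\bot\}^{W_c}$, a \textbf{guess} $c_a$, labelled $(c,\sum_w a_w)$, consumes $\inp(c)$ and marks a request place $(w,a_w)?$ for each $w\in W_c$.
\item A \textbf{reader} $u_{w,b}$, labelled $w$, consumes $(w,b)$ and $(w,b)?$, and marks a place $\mathrm{ok}_w$. Then $c^{\outp}$ consumes $\mathrm{ok}_w$ for every $w\in W_c$.
\end{itemize}
Here the parity is visible in the label of the guess, and a wrong guess blocks the check for ever.

\begin{lemma}
\label{lem:enc}
The four nets are safe and strictly free-choice. If $S$ is live, so is $\Live_\varepsilon(S)$. The net $\Guess_\varepsilon(S)$ has no auto-concurrency.
\end{lemma}

\begin{proposition}
\label{prop:enc}
Let $E$ be $\Live$ or $\Guess$. Then $E_0(S)$ and $E_1(S)$ are hhp-bisimilar if and only if $S$ has a strategy. If $S$ has a forward strategy, they are hp-bisimilar.
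\end{proposition}

Applied to Example \ref{ex:small}, this already answers the coincidence question.

\begin{corollary}
There are live, safe, strictly free-choice nets that are hp-bisimilar and not hhp-bisimilar.
\end{corollary}

\section{Counters in a live wired net}
\label{sec:counters}

It remains to show that the existence of a strategy is undecidable for live wired nets. We put counter machines in a convenient form (Section \ref{sub:machine}), and draw their instructions as tracks along two half-lines (Section \ref{sub:tracks}). We then build a net in which one bit can be moved along each half-line (Section \ref{sub:net}), and prove the reduction correct (Section \ref{sub:correct}).

\subsection{Counter systems}
\label{sub:machine}

A \textbf{counter system} has a finite set $Q$ of states, including two distinct states $\qstart$ and $\qstop$, and finitely many \textbf{instructions}. An instruction has a source state and a target state, and is either an increment or a zero test of one of two counters. This defines an \emph{undirected} graph $\Gamma$ on $Q\times\nat\times\nat$. An increment of the first counter from $q$ to $q'$ joins $(q,i,j)$ to $(q',i+1,j)$, a zero test joins $(q,0,j)$ to $(q',0,j)$, and likewise for the second counter.

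We also require each state to have a \textbf{range} for each counter, which is $\{0\}$, $2\nat$ or $2\nat+1$, subject to the following conditions:
\begin{itemize}
\item all the ranges of $\qstart$ and $\qstop$ are $\{0\}$;
\item the two ends of an instruction have the same range for the counter that it does not use;
\item for the counter that it uses, their ranges are, in some order, $2\nat$ and $2\nat+1$ for an increment, and $2\nat$ and $\{0\}$ for a zero test.
\end{itemize}
A vertex $(q,i,j)$ is \textbf{legal} if $i$ and $j$ are in the ranges of $q$. The neighbours of a legal vertex are legal. The system \textbf{halts} if $(\qstart,0,0)$ and $(\qstop,0,0)$ are connected in $\Gamma$.

\begin{lemma}
\label{lem:machine}
Halting of counter systems is $\Sigma^0_1$-hard.
\end{lemma}

\subsection{Tracks}
\label{sub:tracks}

Each instruction $\iota$ has two \textbf{ports} $\iota^-$ and $\iota^+$. We write $q(\iota^-)$ for its source and $q(\iota^+)$ for its target. There are two more ports, $\qstart$ and $\qstop$, on which $q$ is the identity. The sets $\{\iota^-,\iota^+\}$, $\{\qstart\}$ and $\{\qstop\}$ are the \textbf{families}. A \textbf{tag} is a port or an instruction, and a \textbf{node} is a pair of a tag and a \textbf{position} $p\geq1$.

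For each \textbf{side} $s\in\{1,2\}$, we put the following undirected \textbf{links} between nodes, for all $k\in4\nat$:
\begin{enumerate}
\item[(a)] $(\tau,k+3)-(\tau,k+4)$, for every port $\tau$;
\item[(b)] $(\iota^-,k+3)-(\iota,k+2)-(\iota^+,k+3)$, if $\iota$ does not use counter $s$;
\item[(c)] the same two links, for $k=0$ only, if $\iota$ tests counter $s$;
\item[(d)] $(\iota^-,k)-(\iota,k+1)-(\iota,k+2)-(\iota^+,k+3)$, if $\iota$ increments counter $s$, the first link being omitted when $k=0$.
\end{enumerate}
The connected components are the \textbf{tracks} of side $s$. The counter value $i$ is represented by the position $4i+4$, and for a port $\tau$ we write $[\tau,i]_s$ for the track of $(\tau,4i+4)$. The only equalities among these tracks are $[\iota^-,i]_s=[\iota^+,i]_s$ in case (b), $[\iota^-,0]_s=[\iota^+,0]_s$ in case (c), and $[\iota^-,i]_s=[\iota^+,i+1]_s$ in case (d).

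We say that $[\tau,i]_1$ and $[\tau,j]_2$ are \textbf{partners} when $(q(\tau),i,j)$ is legal. The ranges were introduced to obtain the second part of the next lemma.

\begin{lemma}
\label{lem:tracks}
\begin{enumerate}
\item Distinct triples $(\tau,i,j)$ and $(\tau',i',j')$ give the same pair of tracks if and only if $\tau$ and $\tau'$ are the two ports of an instruction, and this instruction joins $(q(\tau),i,j)$ and $(q(\tau'),i',j')$.
\item A track has at most one partner among the tracks that meet a given set of two consecutive positions.
\end{enumerate}
\end{lemma}

\subsection{The net}
\label{sub:net}

\noindent\textbf{Control.} The wired net $S$ has one sequential process for each side. In its round $n=1,2,\ldots$, a process does the following, in this order:
\begin{enumerate}
\item it launches the \textbf{register} $r_n$;
\item it collects the register $r_{n-1}$;
\item it runs the checks of round $n$, in a fixed order;
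\item if $4$ divides $n$, it makes \textbf{decision} $n$, a choice between \textbf{skip} and \textbf{call}.
\end{enumerate}
Launching a register marks a place. From this place, concurrently with the process, the register is filled by one of several alternative transitions: \textbf{blank}, or one for each tag. They all mark the same place, which is consumed when the register is collected. We also write $r_n$ for the filling event.

After a call, the process waits. When both processes are waiting, a transition joins them, and a second transition, the \textbf{meeting}, sends each to its next round. The two round numbers need not be equal. The transitions of round $n$ depend only on $n$ modulo $4$, so the net is finite.

On one side, $r_m$ is strictly below $r_n$ exactly when $m\le n-2$. The skip or meeting of decision $n$ is above $r_m$ for $m<n$, concurrent with $r_n$, and below $r_m$ for $m>n$.

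\medskip
\noindent\textbf{Equations.} A tagged register carries a free bit. A meeting carries a bit $m^s_\tau$ for each side $s$ and port $\tau$, subject to the linear condition that $m^1_\tau+m^2_\tau$ depends only on $q(\tau)$. Put $\kappa^1_{\qstop}=1$ and $\kappa^2_{\qstop}=\kappa^1_{\qstart}=\kappa^2_{\qstart}=0$. The checks of round $n+1$ on side $s$ are the following.
\begin{itemize}
\item \textbf{Link}, for each pair of tags $\tau,\tau'$ with a link $(\tau,p-1)-(\tau',p)$ for some $p\equiv n \pmod 4$. If $r_{n-2}$ is blank, $r_{n-1}$ has tag $\tau$ and $r_n$ has tag $\tau'$, then $r_{n-1}$ and $r_n$ have the same bit. When $n\equiv1$, we add the hypothesis that decision $n-1$ is a skip. For links of type (c), we add the hypothesis that decision $n-3$ ends in a meeting.
\item \textbf{Share}, for $n\equiv0$ and each port $\tau$. If $r_{n-1}$ is blank, $r_n$ has tag $\tau$ and decision $n$ ends in a meeting, then the bit of $r_n$ is $m^s_\tau$.
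\item \textbf{End}, for $n\equiv3$ and $\tau\in\{\qstart,\qstop\}$. If $r_{n-2}$ is blank, $r_n$ has tag $\tau$ and decision $n-3$ ends in a meeting, then the bit of $r_n$ is $\kappa^s_\tau$.
\end{itemize}
Each hypothesis of each check is one wire. This wire is marked by every alternative of the register concerned, or by both the skip and the meeting. It is loaded only by the alternative named in the hypothesis. A tag loads its bit, and a blank or a skip loads $0$. A meeting loads $m^s_\tau$ for Share, $\kappa^s_\tau$ for End, and $0$ for Link. We discard the tag alternatives that would load no wire.

In the initial marking, both processes have just called at the end of a fictitious round $0$. Their registers $r_0$ are filled, and the wires from $r_0$, $r_{-1}$, $r_{-2}$ to later checks are marked. Every run thus begins with a join and a meeting.

\begin{lemma}
\label{lem:live}
$S$ is a live wired net.
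\end{lemma}

\subsection{Strategies exist exactly when the system does not halt}
\label{sub:correct}

By doing and undoing events, one can move a bit along a track, provided that one erases the old copies. A meeting, done and then undone, changes the ports of the two bits and keeps their sum. This sum can therefore be carried along any path of $\Gamma$. The End checks force it to be $0$ at $\qstart$ and $1$ at $\qstop$.

\begin{proposition}
\label{prop:attack}
If the counter system halts, then $S$ has no strategy.
\end{proposition}

The converse is more delicate, because nothing forces the old copies to be erased. A configuration may contain many tagged registers and many meetings. This is where partiality is used. A tagged register leaves undefined the wires that expect a blank, so later bits cannot travel back past it. On each side, and after each meeting, only the bits at two consecutive positions have to agree with the counter system. By Lemma \ref{lem:tracks}, their constraints do not interfere.

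\begin{proposition}
\label{prop:defend}
If the counter system does not halt, then $S$ has a strategy.
\end{proposition}

The failure of hhp-bisimilarity is semi-decidable, since the bisimulation game with backward moves is finitely branching. Together with Lemmas \ref{lem:enc}, \ref{lem:machine}, \ref{lem:live} and Proposition \ref{prop:enc}, the last two propositions give:

\begin{theorem}
\label{th:undec}
Hhp-bisimilarity is $\Pi^0_1$-complete for finite, live, safe, strictly free-choice nets. It is also $\Pi^0_1$-complete for finite, safe, strictly free-choice nets without auto-concurrency.
\end{theorem}

\section{Conclusion and future work}

We have shown that the free-choice condition does not make hhp-bisimilarity decidable, even together with liveness, or with the absence of auto-concurrency. With all three hypotheses, the plays of step bisimilarity have no missing face, and the equivalences collapse. Two questions are not settled here. Our live nets are not strictly state machine decomposable, so the coincidence question remains open for that subclass of strictly free-choice nets when auto-concurrency is allowed. Also, Theorem \ref{th:collapse} gives an exponential algorithm. Since Proposition \ref{prop:context} only involves one marking per cluster, a polynomial one may exist.

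\appendix

\section{Omitted proofs of Section \ref{sec:collapse}}

\subsection*{Proof of Lemma \ref{lem:cone}}

By induction on $\sigma$, it suffices to treat one transition $u\notin G$ enabled at $M$. Write $\rho=t_1\ldots t_n$. Then $u$ is independent of $t_1$. Suppose that it is independent of $t_1,\ldots,t_{k-1}$, with $k\geq2$, so that it stays enabled along them. If $t_k$ were in the cluster of $u$, then $t_k$ would also be enabled along $t_1,\ldots,t_{k-1}$, with inputs disjoint from theirs. It would be independent of all of them, and so not above $t_1$. Hence $u$ and $t_k$ have disjoint inputs. They are enabled together, so they are independent.

\subsection*{Proof of Lemma \ref{lem:menu}}

Two distinct enabled labels belong to the same enabled cluster exactly when they do not label a step. So step bisimilar markings have the same menu.

Conversely, take a bisimulation that preserves menus, a related pair $(M,M')$, and a step $\{t_1,\ldots,t_n\}$ at $M$. Let $G'_k$ be the cluster enabled at $M'$ with the same labels as the cluster of $t_k$. Answer $t_1,\ldots,t_n$ one at a time. By induction, $G'_k$ is still enabled at the $k$-th answer, and it is the only enabled cluster with the required label. The answers thus lie in the distinct clusters $G'_k$, and form a step.

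\subsection*{Proof of Lemma \ref{lem:norm}}

\begin{enumerate}
\item \textbf{Upper bound.} By Lemma \ref{lem:cone}, a $G$-free sequence from $M$ to $M_G$ also leads from $M\rho$ to $M_G\rho$.
\item \textbf{Lower bound.} Let $\pi$ realise $\nu_C(M\rho)$. Split it into the subsequence $\theta$ of occurrences that are above the first one of $\rho\pi$, and the remainder $\sigma$. Then $\rho\pi$ can be permuted into $\sigma\rho\theta$, the sequence $\sigma$ is $G$-free, and $\rho\theta$ is a $G$-cone. Suppose that $M\sigma$ enables a cluster $H\ne G$. It also enables $G$, so $\ell$ is not a label of $H$. By Lemma \ref{lem:cone}, $H$ is still enabled at $M\sigma\rho\theta$, which contradicts the choice of $\pi$. Hence $M\sigma=M_G$. So $\sigma$ costs at least $\mu_C(M)$, and $\theta$ costs at least $\nu_C(M_G\rho)$.
\end{enumerate}

\subsection*{Proof of Proposition \ref{prop:causal}}

Suffixes of plays are plays. It is therefore enough to show that $t_k$ is above $t_1$ if and only if $t'_k$ is above $t'_1$. Let the play start at $(M,M')$, let $G$ and $G'$ be the clusters of $t_1$ and $t'_1$, and let $\ell$ be their common label. We take the norms with respect to $G$ and $\ell$ on the left, and to $G'$ and $\ell$ on the right.

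Permute the left side of a non-empty prefix of the play into $\sigma\rho$, where the $G$-cone $\rho$ consists of $t_1$ and the occurrences above it, and $\sigma$ is $G$-free. Define $\sigma'\rho'$ likewise. We prove by induction on the prefix that $\rho$ and $\rho'$ have the same indices, and that
\begin{equation}
\label{eq:mu}
\mu_C(M\sigma)=\mu_C(M'\sigma')\quad\text{for every set } C.
\end{equation}
For the prefix of length one, $\sigma$ and $\sigma'$ are empty. Then \eqref{eq:mu} holds because a $G$-free play reaches $M_G$ and $M_{G'}$ at the same time. Now let $(t,t')$ be the next pair.
\begin{enumerate}
\item \textbf{$t$ and $t'$ are of the same kind.} Suppose that $t'$ is above $t'_1$ while $t$ is not above $t_1$. The clusters of $t$ and $t'$ have the same set $C$ of labels.

On the left, $t$ is enabled at $M\sigma$ and is not in $G$. Its cluster must fire on the way to $M_G$, so $\mu_C(M\sigma)\geq1$.

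On the right, $\rho't'$ is a $G'$-cone. By Lemma \ref{lem:cone}, every $G'$-free sequence from $M'\sigma'$ is independent of $t'$, and can be fired from $M'\sigma'\rho'$ while $t'$ stays enabled. As there is no auto-concurrency, it has no label in $C$. So $\mu_C(M'\sigma')=0$, which contradicts \eqref{eq:mu}. The opposite case is symmetric.
\item \textbf{Equation \eqref{eq:mu} is preserved.} If $t$ and $t'$ extend the cones, then $\sigma$ and $\sigma'$ do not change. Otherwise, Lemma \ref{lem:norm}, equation \eqref{eq:mu} and $M\sigma\rho\sim M'\sigma'\rho'$ give $\nu_C(M_G\rho)=\nu_C(M_{G'}\rho')$. The same lemma and $M\sigma t\rho\sim M'\sigma't'\rho'$ then give $\mu_C(M\sigma t)=\mu_C(M'\sigma't')$.
\end{enumerate}

\subsection*{Proof of Proposition \ref{prop:context}}

\begin{enumerate}
\item \textbf{Only if.} Take a $G$-free $\sigma$ from $M$ to $M_G$. It is independent of $t$. Extend the play $(t,t')$ to $(t\sigma,t'\sigma')$. By Proposition \ref{prop:causal}, $\sigma'$ is independent of $t'$, so it is $G'$-free and can be fired from $M'$. Suppose that $M'\sigma'$ enables some $u'\notin G'$. Then $u'$ extends $t'\sigma'$ and is not above $t'$. Its answer is not above $t$, so it is enabled at $M\sigma=M_G$ and is not in $G$, which is impossible. Hence $M'\sigma'=M_{G'}$, and the play ends in $(M_Gt,M_{G'}t')$.

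\item \textbf{If.} Note that $M_G\sim M_{G'}$. Let $Z$ be the set of pairs $(M\sigma\rho,M'\sigma'\rho')$ such that:
\begin{itemize}
\item $(\sigma,\sigma')$ is a $G$-free play from $(M,M')$;
\item $(\rho,\rho')$ is a play from $(M_G,M_{G'})$ that starts with $(t,t')$;
\item $\sigma\rho$ and $\sigma'\rho'$ can be fired from $M$ and $M'$.
\end{itemize}
Here $\rho$ and $\rho'$ are cones, and $Z$ contains $(Mt,M't')$. Let $u$ be enabled at $M\sigma\rho$. We find an answer $u'$ that stays in $Z$, and whose cluster has the same labels as that of $u$. By symmetry and Lemma \ref{lem:menu}, this proves $Z\subseteq{\sim}$.
\begin{itemize}
\item Suppose that $\rho u$ is not a cone. Then $u$ is independent of $\rho$, enabled at $M\sigma$, and not in $G$. Extend $(\sigma,\sigma')$ to a $G$-free play $(\sigma u,\sigma'u')$. By Lemma \ref{lem:cone}, $u'$ is independent of $\rho'$, so it is a suitable answer.
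\item Suppose that $\rho u$ is a cone. Extend $(\sigma,\sigma')$ to a $G$-free play $(\sigma\pi,\sigma'\pi')$ that ends in $(M_G,M_{G'})$. By Lemma \ref{lem:cone}, $\pi$ is independent of $\rho u$, and $\rho u$ can be fired from $M_G$. Extend $(\rho,\rho')$ to a play $(\rho u,\rho'u')$. By Proposition \ref{prop:causal} for the play $(\pi\rho u,\pi'\rho'u')$, the sequence $\pi'$ is independent of $\rho'u'$. So $\sigma'\rho'u'$ can be fired from $M'$, and $u'$ is a suitable answer.
\end{itemize}
\end{enumerate}

\subsection*{Proof of Theorem \ref{th:collapse}}

Let $N$ and $N'$ be step bisimilar. We show that they are hhp-bisimilar. Decidability follows, since step bisimilarity can be computed on the finite graphs of markings.
\begin{enumerate}
\item \textbf{Connected nets.} By Proposition \ref{prop:causal}, each play from the initial markings defines a matching, and these matchings form an hp-bisimulation. Suppose that a play goes through $(M,M')$ and continues with $(tu,t'u')$, where $t$ and $u$ are independent. Then $t'$ and $u'$ are independent too. Let $H$ and $H'$ be the clusters of $u$ and $u'$. Proposition \ref{prop:context} at $(Mt,M't')$ gives $M_Hu\sim M_{H'}u'$. At $(M,M')$, it then gives $Mu\sim M'u'$. So swapping the two pairs gives a play again. A maximal event can thus be moved to the end of a play and deleted, and the bisimulation is hereditary.
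\item \textbf{General nets.} Ignore isolated places. By liveness and the absence of auto-concurrency, the connected components of each net have disjoint alphabets. Let $B$ be the alphabet of a component of $N$. Every cluster of $N'$ has the labels of some cluster of $N$, so its labels lie inside $B$ or outside $B$. Every marking of $N$, hence of $N'$, enables a label of $B$. If every component of $N'$ had a cluster labelled outside $B$, blocking these clusters would contradict this. So $B$ contains the alphabet of a component of $N'$. By symmetry, that alphabet contains the alphabet of a component of $N$, and therefore equals $B$.

The components are thus paired by their alphabets. Paired components are step bisimilar, as one sees by playing only their labels. They are hhp-bisimilar by the first point, and disjoint unions of their matchings form an hhp-bisimulation between $N$ and $N'$.
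\end{enumerate}

\section{Omitted proofs of Section \ref{sec:wired}}

In both encodings, call the transitions $t_d$ and $c^{\outp}$ \textbf{main}, and the others \textbf{auxiliary}. The \textbf{projection} of a firing sequence is the sequence of the labels of its main transitions. A check is \textbf{in progress} when its gadget has consumed $\inp(c)$ and has not yet fired $c^{\outp}$.

\subsection*{Proof of Lemma \ref{lem:enc}}

\begin{enumerate}
\item \textbf{Strict free choice.} The new places have one consumer each. A control place has several consumers only if it already had several in $S$, or is the input of a transition with $|V_t|>1$, or is the input of guesses. In each case, its consumers have no other input.
\item \textbf{Safety.} By induction on a firing sequence, its projection is a firing sequence of $S$, leading to a marking $M$ such that the following holds. The control places are marked as in $M$, except that the token of $\inp(c)$ is inside the gadget while $c$ is in progress. The places that encode a wire unmarked in $M$ are empty. For a wire marked in $M$, they hold the tokens sent by its last producer, some of which may be waiting for the marker or have been consumed by the check in progress. Firing $c^{\outp}$ leaves the gadget and its wires empty. Since $S$ is safe, no place receives a second token.
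\item \textbf{Liveness.} In $\Live_\varepsilon(S)$, fire the pending markers and finish the checks in progress. This is possible because all their wires are marked in $M$. From there, every continuation in $S$ can be simulated, with any choice of the indices $d$. Every transition of the encoding occurs in the simulation of some transition of $S$.
\item \textbf{No auto-concurrency.} In $\Guess_\varepsilon(S)$, distinct transitions with the same label either share an input, or are readers of the same wire. At most one request place of a wire is marked at a time.
\end{enumerate}

\subsection*{Proof of Proposition \ref{prop:enc}}

A configuration $x$ of an encoding projects to a configuration $\bar x$ of $S$. Tokens flow between main events, through auxiliary ones, exactly as in $S$. So the main events of $x$ are ordered as in $\bar x$.

We also note that the producers in $\bar x$ of the wire tokens of a check are below the first event of its gadget. Indeed, take the least configuration of $S$ that provides the token on $\inp(c)$. It marks all the wires of $c$, and their tokens can only be consumed by this occurrence of $c$.

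\begin{enumerate}
\item \textbf{From a forward strategy to an hp-bisimulation.} Let $x$ be a configuration of $E_0(S)$, and let $v$ be a valuation of $\bar x$ in the forward strategy. To each occurrence of a check $c$ that is in $\bar x$ or is enabled at $\bar x$, we associate a vector $\delta\in\F^{W_c}$ with sum $0$. On the defined wires, $\delta$ is given by $v$. On the undefined wires it is $0$, except on the first one in a fixed order, where it corrects the sum. If all the wires are defined, the sum is $0$ by the validity of $v$ or of its extension to $c$.

Translate a firing sequence for $x$ by the rules
\[ t_d\mapsto t_{d+v(e)},\qquad c_a\mapsto c_{a+\delta},\qquad u_{w,b}\mapsto u_{w,b+\delta_w}, \]
leaving $c^{\inp}$ and $c^{\outp}$ unchanged. Here $e$ is the event being translated. For a marker, $\delta_w$ is the value of its wire token, which is known even before the check is enabled.

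Labels are preserved, since $\delta$ has sum $0$. In the live encoding, $c_a$ waits for the marker of $w$ exactly when $a_w=d_w$, and both terms are shifted by $\delta_w$. In the guessing encoding, a reader is enabled exactly when the request equals the content of the wire, and again both are shifted by $\delta_w$. So the translation is a firing sequence of $E_1(S)$ with the same causal order. The same rules give a bijection between the auxiliary transitions enabled after the two sequences, and $c^{\outp}$ is enabled after both or neither.

Let $R$ be the set of matchings obtained from all such pairs $(x,v)$. An auxiliary move is answered by the bijection above. For a main move, on either side, we extend $v$ in the strategy to the new event $e$, and add $v(e)$ to the index if there is one. This exchanges $V^0_t$ and $V^1_t$. Hence $R$ is an hp-bisimulation.

\item \textbf{Heredity.} By the preliminary remark, the translation of an event depends only on the values of $v$ at or below this event. So translation commutes with restriction. If we start from a strategy, then $R$ is hereditary.

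\item \textbf{From an hhp-bisimulation to valuations.} Let $(x,f,y)$ belong to an hhp-bisimulation. The labels of main events name the transitions of $S$. So $\bar x=\bar y$, and $f$ induces the identity on it. Let $v(e)\in V_t$ be the sum of the indices of $e$ in $x$ and in $y$. The set of these valuations contains the empty one and is closed under restriction.

To extend $v$ by an event $e$, first restrict the matching to the downward closure of its main events. This keeps $v$, and leaves no check in progress. Then simulate $e$ on the left, with the correct guess if one is needed. The answers give a matching whose valuation extends $v$.

\item \textbf{These valuations are valid.} Consider an occurrence of a check $c$ in $\bar x$ whose wires are all defined. Let $b_w$ and $b'_w$ be the $w$-components of the indices of their producers in $x$ and $y$. We must show that $\sum_w b_w=\sum_w b'_w$.

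In the live encoding, the events $c_a$ of this check are the immediate predecessors of $c^{\outp}$. The marker of $w$ is the event labelled $w$ immediately above the producer. So $f$ preserves both. Now $c_a$ is above the marker of $w$ exactly when $a_w=b_w$. Hence some $c_a$ is above all the markers exactly when $\sum_w b_w=0$, and likewise in $y$.

In the guessing encoding, the guess of this check is the last event below $c^{\outp}$ with a label of the form $(c,\cdot)$, so $f$ preserves it. The check was completed on both sides, so the guesses were $b$ and $b'$. Their labels are equal, and so are the sums.
\end{enumerate}

\section{Omitted proofs of Section \ref{sec:counters}}

\subsection*{Proof of Lemma \ref{lem:machine}}

Halting from empty counters is $\Sigma^0_1$-hard for deterministic two-counter machines \cite{minsky67}. We may assume that the machine starts in $q_0$, and empties its counters before entering its halting state $q_h$. Read each decrement as an increment in the opposite direction. By determinism, the set of vertices whose run reaches $(q_h,0,0)$ is closed under edges in both directions. So the machine halts if and only if $(q_0,0,0)$ and $(q_h,0,0)$ are connected. Three changes provide the ranges.
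\begin{enumerate}
\item Record the parities of the counters in the states, and take the corresponding ranges $2\nat$ or $2\nat+1$. Keep a zero test only where the tested parity is even.
\item Split each zero test into two consecutive zero tests. The new middle state has the range $\{0\}$ for the tested counter, and inherits the other range.
\item Add a state with ranges $2\nat$ and $\{0\}$. Join it to $\qstart$ by a test of the first counter, and to the even-even copy of $q_0$ by a test of the second. Do the same for $\qstop$ and $q_h$.
\end{enumerate}
On legal vertices, these changes only subdivide edges and add pendant paths. So the resulting system halts exactly when the machine does.

\subsection*{Proof of Lemma \ref{lem:tracks}}

The first part follows from the list of equalities between tracks. For the second, the partners of a track all belong to one family and one side $s$. They have the form $[\tau,i]_s$, with $i$ in the range of $q(\tau)$ for counter $s$. We check that the positions of two distinct such tracks differ by at least two.
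\begin{itemize}
\item For $\qstart$ and $\qstop$, there is only one such track.
\item In cases (b) and (c), the values $i$ have the same parity, and there is at most one track for each. In case (c), this is because one port has the range $\{0\}$ and $[\iota^-,0]_s=[\iota^+,0]_s$. The track for $i$ lies in positions $4i+2,\ldots,4i+4$.
\item In case (d), the tracks are $[\iota^+,i]_s$, with $i$ of a fixed parity. The track for $i$ lies in positions $4i-1,\ldots,4i+4$.
\end{itemize}

\subsection*{Proof of Lemma \ref{lem:live}}

Each process has one control token, and each register is launched, filled and collected in turn. The wires of $r_n$ are consumed in rounds $n+1$ to $n+3$, after $r_n$ is collected and before $r_{n+4}$ is launched. The wires of decision $n$ are consumed in rounds $n+1$ to $n+4$, before decision $n+4$. Hence $S$ is safe, and the wires of a check are marked whenever the process reaches it. The only conflicts are the fillings of a register and the decisions. These transitions have a single input, and so does the meeting.

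From any marking, we can finish a meeting that has begun, advance both processes until they call, and fill their last registers. This gives the initial marking, from which every transition can be fired. So $S$ is live.

\subsection*{Proof of Proposition \ref{prop:attack}}

Suppose that there is a strategy. For nodes $\alpha=(\tau,n)$ and $\beta=(\tau',n')$, let $x(\alpha,\beta)$ be the configuration with the following description. Its maximal events are $r_n$ on side $1$, with tag $\tau$, and $r_{n'}$ on side $2$, with tag $\tau'$. All its other registers are blank, and all its decisions after the first meeting are skips. Note that it contains neither $r_{n-1}$ on side $1$ nor $r_{n'-1}$ on side $2$. Say that $z\in\F$ is \textbf{possible} at $(\alpha,\beta)$ if the strategy has a valuation of $x(\alpha,\beta)$ in which the two tagged registers have sum $z$.

\begin{enumerate}
\item \textbf{Moving along a link.} Let $\alpha$ and $\alpha'$ be linked, at positions $n-1$ and $n$ in some order, with $n\geq3$. The union of $x(\alpha,\beta)$ and $x(\alpha',\beta)$ is a configuration in which $r_{n-2}$ is blank. Extend a valuation of $x(\alpha,\beta)$ to this union, and then through the checks of round $n+1$, skipping at any decision. All the hypotheses of the Link check hold, so the two registers have the same bit. Now restrict to $x(\alpha',\beta)$. What is possible at $(\alpha,\beta)$ is thus possible at $(\alpha',\beta)$. The same holds on side $2$.

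\item \textbf{Changing ports.} Let $q(\tau)=q(\tau')$, and let $z$ be possible at the nodes $(\tau,4i+4)$ and $(\tau,4j+4)$. On each side, fill the missing register with a blank and call. Perform the meeting, and the checks of the next rounds. The Share checks give $m^1_\tau+m^2_\tau=z$. Restrict to the downward closure of the meeting, which does not contain the two tagged registers. Fill these again, with the tag $\tau'$, and repeat the checks. Their new bits have the sum $m^1_{\tau'}+m^2_{\tau'}=z$. By restriction, $z$ is possible at $(\tau',4i+4)$ and $(\tau',4j+4)$.

\item \textbf{The contradiction.} Some $z$ is possible when both nodes are $(\qstart,3)$, and the End checks force $z=0$. By the first point, it is possible when both are $(\qstart,4)$. Now follow a path of $\Gamma$ from $(\qstart,0,0)$ to $(\qstop,0,0)$. At each vertex we change ports by the second point. We cross each edge by Lemma \ref{lem:tracks} and the first point, noting that the links needed avoid position $1$. In the end, $0$ is possible when both nodes are $(\qstop,3)$. There the End checks force the sum to be $1$.
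\end{enumerate}

\subsection*{Proof of Proposition \ref{prop:defend}}

Let $h(q,i,j)$ be $1$ if $(q,i,j)$ is connected to $(\qstop,0,0)$, and $0$ otherwise. Then $h$ is constant along edges, and $h(\qstart,0,0)=0$. Define the \textbf{weight} of the partners $[\tau,i]_1$ and $[\tau,j]_2$ as $h(q(\tau),i,j)$. It is well defined by Lemma \ref{lem:tracks}.

\begin{enumerate}
\item \textbf{Slots.} The \textbf{segment} of a register event, or of a meeting other than the first, is the last meeting strictly below it. On a given side, if the event belongs to round $n$ and its segment to round $n_0$, its position is $n-n_0$.

A \textbf{slot} is either the bit of a tagged register, or a bit $m^s_\tau$ of a meeting other than the first, whose tag is then $\tau$. A slot has a side, a segment and a node, and so it lies on a track. It is \textbf{clean} if all the registers of its side and segment that are strictly below its event are blank, and \textbf{dirty} otherwise. These notions depend only on the downward closure of the event. The slots of a meeting on one side are all clean or all dirty.

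\item \textbf{The strategy.} We take the valuations, of all configurations, that satisfy the following conditions.
\begin{itemize}
\item[(A)] Each Link or Share equation holds as soon as the events in its hypotheses are present, whether or not the check has been run.
\item[(B1)] Clean slots with the same side, segment and track are equal.
\item[(B2)] For $\tau\in\{\qstart,\qstop\}$, a clean slot on $[\tau,0]_s$ equals $\kappa^s_\tau$.
\item[(B3)] The sum of two clean slots of the same segment, on partner tracks, is the weight of these tracks.
\end{itemize}
This set contains the empty valuation and is closed under restriction. Its members are valid, because the hypotheses of an End check describe a clean slot at the node $(\tau,3)$, to which (B2) applies.

It remains to extend such a valuation from $x$ to $x\cup\{e\}$. In each equation of (A), an event that contributes no slot is below one that does. As $e$ is maximal, every new equation involves a slot of $e$. So only tagged registers and meetings other than the first have to be considered.

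\item \textbf{Condition (A) does not mix clean and dirty slots.} An applicable Link equation concerns registers $r_{n-1}$ and $r_n$ of the same segment, at linked nodes. Since $r_{n-2}$ is blank, one is clean if and only if the other is. An applicable Share equation concerns two slots of the same segment at the same node, and the same conclusion holds because $r_{n-1}$ is blank. For clean slots, (A) is therefore a consequence of (B1).

\item \textbf{Conditions (B1)--(B3) can always be extended.} Fix a segment of $x\cup\{e\}$. On each side, its clean slots lie within two consecutive positions. Indeed, a tagged register is below every slot at least two positions further, and no slot lies beyond the meeting that ends the segment.

By Lemma \ref{lem:tracks}, the partner pairs among the tracks occupied by these slots are disjoint. The conditions ask for one bit on each occupied track, with one equation for each pair, and with the constants of (B2). The tracks $[\qstart,0]_1$ and $[\qstart,0]_2$ have no partner but each other, and their constants add up to their weight $0$. The same holds for $\qstop$, with weight $1$. So a solution on some of the occupied tracks extends to all of them.

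\item \textbf{Adding a tagged register $r_n$.} If it is clean, use points 3 and 4. If it is dirty, it occurs in at most one equation, which we satisfy. There are three candidates, and they exclude each other:
\begin{itemize}
\item a Link with $r_{n-1}$ needs $r_{n-1}$ to be tagged;
\item a Link with $r_{n+1}$ needs $r_{n-1}$ to be blank, and no meeting in round $n$;
\item a Share needs $r_{n-1}$ to be blank, and a meeting in round $n$.
\end{itemize}

\item \textbf{Adding a meeting with a dirty side.} Say that side $1$ is dirty. On a dirty side, the only possible equation is one Share equation, which prescribes one slot. First choose the bits $m^2_\tau$, by point 4 if they are clean, and by this remark otherwise. Then put $m^1_\tau=m^2_\tau+z$ for all $\tau$, where the constant $z$ meets the prescription on side $1$, if there is one. The linear condition on meetings holds.

\item \textbf{Adding a meeting with two clean sides.} Let its positions be $4i+4$ and $4j+4$. On each side, the only slot of $x$ in this segment, if any, is that of the register at the same position. For $z\in\F$, put $g_z(q)=h(q,i,j)$ if $(q,i,j)$ is legal, and $g_z(q)=z$ otherwise. We look for $z$, and for bits on the tracks $[\tau,i]_1$ and $[\tau,j]_2$, such that
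\begin{equation}
\label{eq:meet}
\mathrm{bit}([\tau,i]_1)+\mathrm{bit}([\tau,j]_2)=g_z(q(\tau))\quad\text{for every port }\tau.
\end{equation}
These bits must agree with the values \emph{prescribed} by the two registers and by (B2).

This is enough. Taking these bits for the $m^s_\tau$ gives (B1), (B2) and the linear condition on meetings. In each family, at least one side has a single track, so every pair of tracks of the family, one from each side, has the form $([\tau,i]_1,[\tau,j]_2)$. By Lemma \ref{lem:tracks}, it is a pair of partners exactly when $(q(\tau),i,j)$ is legal. Hence \eqref{eq:meet} also gives (B3).

The system \eqref{eq:meet} splits by families. If the two ports of an instruction give the same pair of tracks, their vertices are adjacent in $\Gamma$ and their equations coincide. So for each $z$, each family has exactly two solutions, which differ on every track. In a family, at most one track of each side is prescribed, and if a register and (B2) both prescribe it, they agree. A family with prescriptions on at most one side can thus be solved for every $z$.

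If $i=j=0$, the families $\{\qstart\}$ and $\{\qstop\}$ are solved by the constants of (B2), for every $z$, and we set them aside. There is now a side on which (B2) prescribes nothing in the remaining families: a side whose counter is not $0$, or either side if $i=j=0$. On that side, only the register prescribes a value. So at most one remaining family has prescriptions on both sides. Let its prescribed tracks be $[\tau,i]_1$ and $[\tau,j]_2$. If $(q(\tau),i,j)$ is legal, then $\tau$ is neither $\qstart$ nor $\qstop$. Both values then come from registers, and they satisfy \eqref{eq:meet} by (B3) in $x$. Otherwise, we take their sum for $z$.
\end{enumerate}

\end{document}
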